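\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tm}{\tilde{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\imagpart}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On dissipative cubic Schr\"odinger systems of derivative type:
a proof without smoothing estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
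We give a short, self-contained proof of the theorems of Li and Sunagawa on
global existence and logarithmic decay for one-dimensional cubic derivative
Schr\"odinger systems with resonant masses. The loss of a derivative is
removed by a change of unknown built from two matrix-valued functions.
The remainder in the profile equation is estimated without weights.

%---------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------
This paper concerns small solutions of the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{ll}
 \bigl(i\pa_t+\frac{1}{2m_j}\pa_x^2\bigr)u_j=F_j(u,\pa_xu),
   & t>0,\ x\in\R,\\[1mm]
 u_j(0,x)=\varphi_j(x), & x\in\R,
\end{array}\right.
\qquad j=1,\dots,N.
\end{equation}
The masses $m_j$ are real and non-zero, and each $F_j$ is a homogeneous
polynomial of degree three in $u$, $\pa_xu$ and their complex conjugates.

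We begin with the background. For the single equation with nonlinearity
$\lambda|u|^2u$ and real $\lambda$, small solutions decay at the free rate
$t^{-1/2}$ and carry a logarithmic phase correction \cite{HN}. When
$\imagpart\lambda<0$, the rate improves to $(t\log t)^{-1/2}$ \cite{Shim}.
This gain was extended to single equations of derivative type in \cite{HNS},
and to systems without derivatives in \cite{KLS}, \cite{Kim}. Li and Sunagawa
\cite{LS} obtained it for \eqref{nls} under a mass resonance condition and a
dissipativity condition; see \cite{LNSS} for later developments. Their
argument quotes a local existence theorem, and most of it is spent on two
points.
\begin{itemize}
\item[(i)] The energy inequality loses a derivative. The loss is recovered by
the smoothing method of \cite{HNP}. This requires an operator containing the
Hilbert transform, commutator estimates for $|\pa_x|^{1/2}$, and a further
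lemma which absorbs the nonlinear terms into the half derivative gained.
\item[(ii)] The Fourier profile $\alpha(t,\xi)$ has to be bounded with the
weight $\jb{\xi}^2=1+\xi^2$. The remainder in its equation is therefore
estimated with the same weight, and for this two extra derivatives must be
redistributed among the factors of $F$.
\end{itemize}

Our purpose is to show that both steps can be avoided. As for (i), we cancel
the first order terms instead of estimating them. Those which couple different
masses are removed by an algebraic substitution, and those which couple equal
masses by solving a linear ordinary differential equation in $x$. The latter
step is nonlocal, and the issue is whether it destroys the time decay. It does
not, because mass resonance makes the coefficients which couple equal masses
conserved densities of the free flow. The same linear estimate gives
uniqueness and continuity in time, so no local theory for \eqref{nls} is
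needed. As for (ii), the energy bound alone controls $\jb{\xi}^2\alpha$ until
the time $\jb{\xi}^{14}$. We start integrating the profile equation only at
that time, and then the decay of the remainder in $t$ supplies the weight.

The tools have the following origins. Gauge transformations for single
equations are due to Hayashi and Ozawa \cite{HO}. They were used for global
problems in \cite{KT}, \cite{HNU}, and recently, together with parabolic
regularization, for the local problem in \cite{KO}. Matrix-valued gauges
appear for integrable systems in \cite{TW}. Our algebraic substitution is a
differential version of Chihara's diagonalization \cite{Ch}. Treating high
frequencies of a profile by interpolation is a known device (see e.g.\
\cite{IP}). The factorization of the free group is that of \cite{HN}. The
bootstrap norm and the use of the Hermitian form are kept from \cite{LS}, and
the multiplier $(\log t)^2$ comes from \cite{KLS}, \cite{KMS}. What we add is
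the observation that the gauge method works globally in time for every mass
resonant system, and the shorter proof which results.

%---------------------------------------------------------------
\section{Main Results}
%---------------------------------------------------------------
For $z\in\C^N$ put $z^\sharp=(z,\overline z)\in\C^{2N}$, and let
$(\tm_1,\dots,\tm_{2N})=(m_1,\dots,m_N,-m_1,\dots,-m_N)$. We assign the
\emph{mass} $\tm_k$ to $\pa_x^lu_k^\sharp$, and to a product the sum of the
masses of its factors. Define
\[
 p(\xi;Y)=F\bigl(Y,(im_k\xi Y_k)_{1\le k\le N}\bigr),
 \qquad \xi\in\R,\ Y\in\C^N,
\]
and $\jb{z,w}=\sum_jz_j\overline{w_j}$. The conditions of \cite{LS} are listed
below. In them $A$ stands for some positive Hermitian matrix, $C_*$ for some
positive constant, and $(\xi,Y)$ ranges over $\R\times\C^N$.
\begin{itemize}
\item[(a)] For each $j$, every monomial of $F_j$ has mass $m_j$.
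\item[(b$_0$)] $\imagpart\jb{p(\xi;Y),AY}\le0$.
\item[(b$_1$)] $\imagpart\jb{p(\xi;Y),AY}\le-C_*|Y|^4$.
\item[(b$_2$)] $\imagpart\jb{p(\xi;Y),AY}\le-C_*\jb{\xi}^2|Y|^4$.
\item[(b$_3$)] $p(\xi;Y)=0$.
\end{itemize}
We write $\|\phi\|_{H^{k,1}}=\|\jb{x}\phi\|_{H^k}$,
$\Sigma^k=H^k\cap H^{k-1,1}$ and
$\hat\phi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi(x)\,dx$.
The following are Theorems 2.1--2.4 of \cite{LS}. The constants $C$ in them
are independent of $\eps$ and of $t\ge0$.

\begin{thm}\label{thm1}
Suppose (a) and (b$_0$). If $\varphi\in\Sigma^3$ and
$\eps=\|\varphi\|_{H^3}+\|\varphi\|_{H^{2,1}}$ is small enough, then
\eqref{nls} has exactly one solution $u\in C([0,\infty);\Sigma^3)$, and
\[
 \|u(t)\|_{L^\infty}\le C\eps(1+t)^{-1/2},\qquad \|u(t)\|_{L^2}\le C\eps.
\]
\end{thm}

\begin{thm}\label{thm2}
Under (a) and (b$_1$), this solution satisfies
\[
 \|u(t)\|_{L^\infty}\le\frac{C\eps}{\sqrt{(1+t)(1+\eps^2\log(2+t))}},
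 \qquad \lim_{t\to\infty}\|u(t)\|_{L^2}=0.
\]
\end{thm}

\begin{thm}\label{thm3}
Under (a) and (b$_2$), it satisfies
\[
 \|u(t)\|_{L^2}\le\frac{C\eps}{\sqrt{1+\eps^2\log(2+t)}}.
\]
\end{thm}

\begin{thm}\label{thm4}
Under (a) and (b$_3$), there are $\varphi_j^+\in L^2$ with
$\hat\varphi_j^+\in L^\infty$ such that, for any $\delta>0$ and as
$t\to\infty$,
\begin{align*}
 \bigl\|u_j(t)-e^{\frac{it}{2m_j}\pa_x^2}\varphi_j^+\bigr\|_{L^2}
 &=O(t^{-1/4+\delta}),\\
 \Bigl\|u_j(t,x)-\sqrt{\frac{m_j}{it}}\,e^{\frac{im_jx^2}{2t}}
 \hat\varphi_j^+\Bigl(\frac{m_jx}{t}\Bigr)\Bigr\|_{L_x^\infty}
 &=O(t^{-3/4+\delta}).
\end{align*}
\end{thm}

\begin{rmk}
In \cite{LS}, $\delta$ fixes the growth exponent of the a priori estimate, so
the smallness required of $\eps$ depends on $\delta$. In that form
Theorem~\ref{thm4} takes a few lines (Section~\ref{sec_free}). The appendix,
which is not used elsewhere, goes further: it removes the dependence and
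improves the two errors to $O(t^{-1})$ and $O(t^{-3/4})$.
\end{rmk}

\begin{ex}
To illustrate the change of unknown, take $N=m_1=1$ and
$F=\lambda|u|^2\pa_xu+\mu u^2\pa_x\overline u$. If $v$ solves the linearized
equation, then
\[
 \exp\Bigl(-\lambda\int_{-\infty}^x|u|^2dy\Bigr)
 \bigl(\pa_xv+v-\mu u^2\overline v\bigr)
\]
solves a Schr\"odinger equation whose source contains at most one derivative
of $v$. Up to quartic terms, the time derivative of the integral is
$-\imagpart(\overline u\,\pa_xu)$, which decays like $t^{-1}$.
\end{ex}

Section~\ref{sec_pre} contains two elementary lemmas, and
Section~\ref{sec_gauge} the change of unknown. We derive the a priori estimate
in Section~\ref{sec_apriori} and the theorems in Section~\ref{sec_proof}.
Condition (a) is assumed from now on, and a prime denotes the derivative in the
space variable.

%---------------------------------------------------------------
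\section{Preliminaries}\label{sec_pre}
%---------------------------------------------------------------
In order to construct the solution, we allow a viscosity term
$i\nu m_j^{-2}\pa_x^2u_j$ on the right of \eqref{nls}. Put $U=u^\sharp$ and
\[
 M=\diag(\tm_k),\qquad D=\diag(d_k)=\tfrac12M^{-1}-i\nu M^{-2},\qquad
 \cL=i\pa_t+D\pa_x^2.
\]
With $\cN=(F,-\overline F)$, regarded as a polynomial in $(U,U')$, the problem
becomes
\begin{equation}\label{sys}
 \cL U=\cN(U,U'),\qquad U(0)=\varphi^\sharp.
\end{equation}
Every monomial of $\cN_k$ has mass $\tm_k$.

In Sections \ref{sec_pre}--\ref{sec_apriori} we suppose that
$0\le\nu\le(1+T)^{-2}$, and that $U=u^\sharp\in C([0,T];H^2)$ is a solution of
\eqref{sys} which is bounded in $\Sigma^3$. Then $\pa_tU$ is bounded in $H^1$.
Constants do not depend on $\nu$, $T$ or $U$.

Let $J=\diag(J_k)=t\pa_x-iMx$. We have
\begin{gather}
 [J,\pa_x]=iM,\qquad [\cL,J]=-2\nu M^{-1}\pa_x,\label{comm}\\
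 \tm_kf'g-\tm_jfg'=t^{-1}\bigl(\tm_k(J_jf)g-\tm_jfJ_kg\bigr).\label{null}
\end{gather}
We measure the solution by
\[
 X(t)=\|U\|_{H^3}+\|JU\|_{H^2},\qquad a(t)=\|U\|_{W^{2,\infty}},\qquad
 b(t)=a(t)^2+\frac{X(t)^2}{(1+t)^2}.
\]

\begin{lem}\label{lem_quad}
Suppose $a+\|U\|_{H^1}\le1$, and let $Q$ be a quadratic monomial in $(U,U')$.
Then
\[
 \|Q\|_{W^{1,\infty}}+\|Q''\|_{L^2+L^\infty}+\|\pa_tQ\|_{L^2+L^\infty}\le Cb.
\]
If $Q$ has mass zero, then also
$\bigl\|\int_{-\infty}^x\pa_tQ\,dy\bigr\|_{L^\infty}\le Cb$.
\end{lem}

\begin{proof}
Write $Q=fg$ with $f\in\{U_j,U_j'\}$ and $g\in\{U_k,U_k'\}$. By \eqref{sys},
\[
 \pa_tQ=id_jf''g+id_kfg''+r,\qquad |r|\le Ca^2(|U|+|U'|)^2,
\]
so $\|r\|_{L^1\cap L^\infty}\le Ca^2$. For the first assertion it is thus
enough, by symmetry, to estimate $f''g$. For $t\le1$ we use
$\|f''g\|_{L^2}\le CaX$. For $t\ge1$, \eqref{null} with $f'$ in place of $f$
expresses $f''g$ as a multiple of $f'g'$ plus a term whose $L^2$ norm is at
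most $CaX/t$. Since $aX/(1+t)\le b$, the first assertion follows.
If $\tm_j+\tm_k=0$, then
\[
 \pa_tQ=i(d_jf'g+d_kfg')'-2\nu\tm_j^{-2}f'g'+r,
\]
and the primitive is bounded by $C(a^2+\nu X^2)\le Cb$.
\end{proof}

Next we define a unitary operator $\cT=\cT(t)$ on $L^2(\R;\C^{2N})$ by
\[
 (\cT\phi)_k(\xi)=\sqrt{\tm_k/i}\;e^{it\tm_k\xi^2/2}\,\hat\phi_k(\tm_k\xi),
\]
with the principal square root. It satisfies $\cT\pa_x=iM\xi\cT$ and
$\cT J=\pa_\xi\cT$. We have $\cT U=\alpha^\sharp$ for a $\C^N$-valued function
$\alpha(t,\xi)$, the \emph{profile}. Put
$\alpha^{(l)}=\cT\pa_x^lU=(iM\xi)^l\alpha^\sharp$, so that
\begin{equation}\label{prof_norm}
 \|\alpha^{(3)}\|_{L^2}+\sum_{l=0}^2\|\alpha^{(l)}\|_{H^1}\le CX.
\end{equation}
Expanding the square in the kernel of the free group gives
\begin{equation}\label{fact}
 \phi(x)=t^{-1/2}e^{\frac{iMx^2}{2t}}(\cW\cT\phi)(x/t),\qquad
 \cW=\exp\Bigl(-\frac{i}{2t}M^{-1}\pa_\xi^2\Bigr).
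\end{equation}
The operator $\cW$ is unitary on $H^1$. From
$|e^{i\theta}-1|\le2|\theta|^{1/2}$ and
$\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ we get
\begin{equation}\label{W}
 t^{1/2}\|(\cW^{\pm1}-1)f\|_{L^2}+t^{1/4}\|(\cW^{\pm1}-1)f\|_{L^\infty}
 \le C\|f\|_{H^1}.
\end{equation}

\begin{lem}\label{lem_prof}
For all $t\in[0,T]$ and $\xi\in\R$,
\begin{equation}\label{high}
 |\alpha(t,\xi)|\le C\jb{\xi}^{-5/2}X(t).
\end{equation}
For $t\ge1$ we have
\begin{gather}
 \bigl\|\pa_x^lU-t^{-1/2}e^{\frac{iMx^2}{2t}}\alpha^{(l)}(t,x/t)
 \bigr\|_{L^\infty}\le Ct^{-3/4}X\qquad(l=0,1,2),\label{asym}\\
 i\pa_t\alpha=t^{-1}p(\xi;\alpha)-i\nu\xi^2\alpha+\rho,\label{ode}
\end{gather}
where $\|\rho\|_{L^\infty}\le Ct^{-5/4}X^3$ and
$\|\rho\|_{L^2}\le Ct^{-3/2}X^3$.
\end{lem}

\begin{proof}
By \eqref{prof_norm} and the Schwarz inequality, $\jb{\xi}^5|\alpha|^2$ has
$W^{1,1}$ norm at most $CX^2$. This gives \eqref{high}. The bound \eqref{asym}
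is immediate from \eqref{prof_norm}--\eqref{W}.

By \eqref{sys}, $(i\pa_t+i\nu\xi^2)\alpha^\sharp=\cT\cN(U,U')$. This holds for
every $\xi$, because $\cN(U,U')\in C([0,T];L^1)$. Put $w_l=\cW\alpha^{(l)}$.
Then \eqref{fact} and (a) give
\[
 t\,\cT\cN(U,U')=\cW^{-1}\cN(w_0,w_1).
\]
The first $N$ components of $\cN(\alpha^{(0)},\alpha^{(1)})$ form
$p(\xi;\alpha)$. Hence $t\rho$ consists of the first $N$ components of
\[
 (\cW^{-1}-1)\cN(w_0,w_1)
 +\bigl\{\cN(w_0,w_1)-\cN(\alpha^{(0)},\alpha^{(1)})\bigr\}.
\]
Since $H^1$ is an algebra contained in $L^\infty$, \eqref{prof_norm} and
\eqref{W} bound both terms as claimed.
\end{proof}

%---------------------------------------------------------------
\section{Gauge transformation}\label{sec_gauge}
%---------------------------------------------------------------
For a $2N\times2N$ matrix $G$, let $G_0$ be the matrix obtained by replacing
the entries $G_{jk}$ with $\tm_j\ne\tm_k$ by zero. It commutes with $D$. We
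shall use the inequality $\|fg\|_{L^2}\le C\|f\|_{L^2+L^\infty}\|g\|_{H^1}$
freely.

\begin{lem}\label{lem_gauge}
There is $c_0>0$, depending only on $M$, with the following property. Let
$G\in L^\infty(0,T;H^2)$ be a matrix-valued function with
$\pa_tG\in L^\infty(0,T;L^1\cap L^2)$ and
$\|G(t)\|_{L^1\cap L^\infty}\le c_0$. Put
\[
 \beta(t)=\|G\|_{W^{1,\infty}}+\|G''\|_{L^2+L^\infty}
 +\|\pa_tG\|_{L^2+L^\infty}
 +\Bigl\|\int_{-\infty}^x\pa_tG_0\,dy\Bigr\|_{L^\infty}.
\]
If $V,h\in L^\infty(0,T;H^1)$ satisfy $\cL V=GV'+h$, then
$V\in C([0,T];H^1)$ and
\[
 \|V(t)\|_{H^1}\le C\|V(0)\|_{H^1}
 +C\int_0^t\bigl(\beta\|V\|_{H^1}+\|h\|_{H^1}\bigr)ds.
\]
\end{lem}

\begin{proof}
We write $f\equiv g$ when
$\|f-g\|_{L^2}\le C(\beta\|V\|_{H^1}+\|h\|_{H^1})$. Thus $\cL V\equiv0$ and
$\cL V'\equiv GV''$. We shall apply twice the product rule
\begin{equation}\label{leib}
 \cL(Sf)=S\cL f+[D,S]f''+2DS'f'+(i\pa_tS+DS'')f
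\end{equation}
for a matrix-valued $S$. In both cases it holds in the sense of distributions,
as one sees by mollifying $f$.

\emph{Different masses.}
Let $K_{jk}=G_{jk}/(d_j-d_k)$ if $\tm_j\ne\tm_k$, and $K_{jk}=0$ otherwise, so
that $[D,K]=G-G_0$. The real parts of the denominators are non-zero and
independent of $\nu$, so $\|K\|_{L^\infty}\le1/2$ if $c_0$ is small. Set
\[
 Z=V'+V-KV.
\]
Since $\|V'+V\|_{L^2}=\|V\|_{H^1}$, the norms $\|Z\|_{L^2}$ and $\|V\|_{H^1}$
are comparable. By \eqref{leib}, $\cL(KV)\equiv(G-G_0)V''$, and therefore
\[
 \cL Z\equiv G_0V''\equiv G_0Z'.
\]

\emph{Equal masses.}
Let $B=-\frac12D^{-1}G_0$. If $c_0$ is small, then $\|B\|_{L^1}\le1/3$, and
the Neumann series solves
\[
 \Gamma(t,x)=I+\int_{-\infty}^x\Gamma(t,y)B(t,y)\,dy
\]
with $\|\Gamma-I\|_{L^\infty}\le1/2$ and $[D,\Gamma]=0$. We have
$2D\Gamma'=-\Gamma G_0$, and $\Gamma''=\Gamma(B^2+B')$ is bounded by $C\beta$.
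The series depends smoothly on $B\in L^1$, so we may differentiate in $t$.
With $\Theta=\int_{-\infty}^x\pa_tB\,dy$, integration by parts gives
\[
 \pa_t\Gamma-\int_{-\infty}^x(\pa_t\Gamma)B\,dy
 =\int_{-\infty}^x\Gamma\Theta'\,dy
 =\Gamma\Theta-\int_{-\infty}^x\Gamma B\Theta\,dy.
\]
Hence $\|\pa_t\Gamma\|_{L^\infty}\le C\|\Theta\|_{L^\infty}\le C\beta$, and
\eqref{leib} yields
\[
 \cL(\Gamma Z)\equiv(\Gamma G_0+2D\Gamma')Z'=0.
\]

Now $e^{itD\pa_x^2}$ is a contraction semigroup on $L^2$. Duhamel's formula
for $\Gamma Z$ gives the stated inequality, and shows that
$\Gamma Z\in C([0,T];L^2)$. Finally, $\Gamma^{-1}$ and $K$ are continuous in
$t$ with values in $L^\infty$, and $V\in C([0,T];L^2)$ because $\pa_tV$ is
bounded in $H^{-1}$. So $V'+V=Z+KV$ is continuous in $L^2$.
\end{proof}

We apply this to the linearization of \eqref{sys}. Let $P$ and $G$ be the
Jacobian matrices of $\cN$ with respect to its first and second arguments,
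evaluated at $(U,U')$.

\begin{prp}\label{prp_lin}
Suppose that $a+\|U\|_{H^1}$ is sufficiently small on $[0,T]$. If
$V,h\in L^\infty(0,T;H^2)$ satisfy
\begin{equation}\label{lin}
 \cL V=GV'+PV+h,
\end{equation}
then $V\in C([0,T];H^2)$ and
\[
 \|V(t)\|_{H^2}\le C\|V(0)\|_{H^2}
 +C\int_0^t\bigl(b\|V\|_{H^2}+\|h\|_{H^2}\bigr)ds.
\]
\end{prp}

\begin{proof}
The monomials of $G_{jk}$ are quadratic and have mass $\tm_j-\tm_k$. In
particular those of $G_0$ have mass zero, and Lemma~\ref{lem_quad} gives
$\beta\le Cb$. The function $V_1=V+V'$ satisfies
\[
 \cL V_1=GV_1'+\bigl\{G'V'+(1+\pa_x)(PV+h)\bigr\}.
\]
By Lemma~\ref{lem_quad} again, the $H^1$ norm of the term in braces is at most
$C(b\|V\|_{H^2}+\|h\|_{H^2})$. Apply Lemma~\ref{lem_gauge} to $V_1$.
\end{proof}

%---------------------------------------------------------------
\section{A priori estimate}\label{sec_apriori}
%---------------------------------------------------------------
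Fix $\gamma=1/28$ and put
\[
 E=E(T)=\sup_{0\le t\le T}\Bigl\{(1+t)^{-\gamma}X(t)
 +\|\jb{\xi}^2\alpha(t)\|_{L^\infty}\Bigr\}.
\]

\begin{lem}\label{lem_apriori}
Suppose (a) and (b$_0$). There are $\eta>0$ and $C_0>0$ such that
$E(T)\le\eta$ implies $E(T)\le C_0\eps$ and $U\in C([0,T];\Sigma^3)$.
\end{lem}

We treat the two terms of $E$ in turn. Note that $X(0)$ is comparable to
$\eps$, so $\eps\le1$ if $\eta$ is small.

\subsection{$L^2$-estimates}
We have $\|U\|_{H^1}\le C\|\jb{\xi}\alpha\|_{L^2}$. Using also \eqref{asym}
for $t\ge1$ and the Sobolev inequality for $t\le1$, we find
\begin{equation}\label{decay}
 \|U(t)\|_{H^1}\le CE,\qquad a(t)\le\frac{CE}{\sqrt{1+t}},\qquad
 b(t)\le\frac{CE^2}{1+t}.
\end{equation}
So Proposition~\ref{prp_lin} is available for small $\eta$. Euler's identity
gives $GU'+PU=3\cN$. Condition (a) gives $M\cN=GMU'+PMU$, and hence
$J\cN=GJU'+PJU$. In view of \eqref{comm}, the equation \eqref{lin} holds for
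the three pairs
\[
 (V,h)=(U,-2\cN),\qquad (U',0),\qquad (JU,\ iGMU-2\nu M^{-1}U').
\]
In each case $\|h\|_{H^2}\le C(a^2+\nu)X$. Consequently
$U\in C([0,T];\Sigma^3)$ and
\[
 X(t)\le C\eps+C\int_0^t\Bigl(\frac{E^2}{1+s}+\frac1{(1+s)^2}\Bigr)X(s)\,ds.
\]
For small $\eta$, Gronwall's lemma yields
\begin{equation}\label{energy}
 X(t)\le C\eps(1+t)^{CE^2}\le C\eps(1+t)^\gamma.
\end{equation}

\subsection{Estimates for $\alpha$}
Fix $\xi$ and let $t_\xi=\jb{\xi}^{14}$. For $t\le t_\xi$, \eqref{high} and
\eqref{energy} give
\[
 |\alpha(t,\xi)|\le C\eps\jb{\xi}^{-5/2+14\gamma}=C\eps\jb{\xi}^{-2}.
\]
For later times put $\Psi=\jb{\alpha,A\alpha}$, which is comparable to
$|\alpha|^2$. Since $5/4-3\gamma=8/7$, we have $|\rho|\le C\eps^3t^{-8/7}$.
The viscosity contributes $-2\nu\xi^2\Psi\le0$ to $\pa_t\Psi$, so \eqref{ode}
implies
\begin{equation}\label{psi}
 \pa_t\Psi\le\frac2t\imagpart\jb{p(\xi;\alpha),A\alpha}
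 +C\eps^3t^{-8/7}\Psi^{1/2}\qquad(t\ge1).
\end{equation}
By (b$_0$), it follows that for $t_\xi\le t\le T$
\[
 \Psi(t,\xi)^{1/2}\le\Psi(t_\xi,\xi)^{1/2}+C\eps^3t_\xi^{-1/7}
 \le C\eps\jb{\xi}^{-2}.
\]
This proves Lemma~\ref{lem_apriori}.\qed

%---------------------------------------------------------------
\section{Proof of the main theorems}\label{sec_proof}
%---------------------------------------------------------------
\subsection{Proof of Theorem \ref{thm1}}
\emph{Existence.}
Let $n\ge1$ and $\nu=(1+n)^{-2}$. By the Gaussian decay of its symbol and the
identity $xe^{itD\pa_x^2}=e^{itD\pa_x^2}(x-2itD\pa_x)$, the semigroup
$e^{itD\pa_x^2}$ is strongly continuous on $\Sigma^3$ and maps $\Sigma^2$ into
$\Sigma^3$ with norm at most $C_\nu t^{-1/2}$ for $0<t\le1$. The map
$u\mapsto F(u,u')$ from $\Sigma^3$ to $\Sigma^2$ is Lipschitz on bounded sets.
The contraction principle therefore gives a solution $U^n=(u^n)^\sharp$ of
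\eqref{sys}, continuous in $\Sigma^3$, which persists while its $\Sigma^3$
norm stays bounded.

For this solution $E(T)$ is continuous in $T$, and $E(0)\le C\eps$ by
\eqref{high}. Take $\eps$ so small that $E(0)<\eta$ and $C_0\eps<\eta$. Then
Lemma~\ref{lem_apriori} prevents $E(T)$ from reaching $\eta$ while $T\le n$.
Hence $U^n$ exists on $[0,n]$, and $E(n)\le C_0\eps$.

On each fixed interval $[0,T]$, $U^n$ is bounded in $\Sigma^3$ and $\pa_tU^n$
in $H^1$, uniformly in $n\ge T$. The embedding $\Sigma^3\subset H^2$ is
compact. By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C([0,T];H^2)$ for every $T$. The limit $U=u^\sharp$ solves \eqref{sys} with
$\nu=0$, and $E(T)\le C_0\eps$ for all $T$ by weak lower semicontinuity.
Lemma~\ref{lem_apriori} now gives $u\in C([0,\infty);\Sigma^3)$, and
\eqref{decay} gives the two bounds of the theorem.

\emph{Uniqueness.}
Let $\tilde u\in C([0,T];H^3)$ be any solution with the same data. Then
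$V=\tilde u^\sharp-U$ satisfies \eqref{lin}, where $h$ is a sum of cubic
monomials in $(U,U',V,V')$ with at least two factors from $(V,V')$. The
inequality
$\|fg\|_{H^2}\le C(\|f\|_{H^1}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^1})$ shows that
\[
 \|h\|_{H^2}\le C(\|U\|_{H^3}+\|V\|_{H^3})^2\|V\|_{H^2}.
\]
Proposition~\ref{prp_lin} and Gronwall's lemma give $V=0$.\qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}
Let $\omega=1$ under (b$_1$), and $\omega=\jb{\xi}^2$ under (b$_2$). Since
$\Psi^{1/2}\le C\jb{\xi}^{-2}\le C/\omega$, \eqref{psi} gives
$\pa_t\Psi\le-c\omega t^{-1}\Psi^2+C\omega^{-1}t^{-8/7}$ with some $c>0$.
Writing $z=\Psi\log t$, we obtain
\[
 \pa_t\bigl((\log t)^2\Psi\bigr)
 \le\frac{2z-c\omega z^2}{t}+\frac{C(\log t)^2}{\omega t^{8/7}}
 \le\frac{C}{\omega t}.
\]
Integration from $1$ to $t$ gives
\begin{equation}\label{log}
 |\alpha(t,\xi)|^2\le\frac{C}{\omega\log t}\qquad(t\ge2).
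\end{equation}
By \eqref{asym} and \eqref{energy}, $\|u(t)\|_{L^\infty}\le C(t\log t)^{-1/2}$
for $t\ge2$. Moreover $\|u(t)\|_{L^2}=\|\alpha(t)\|_{L^2}\to0$ by \eqref{log}
and dominated convergence. Under (b$_2$), integrating \eqref{log} in $\xi$
gives $\|u(t)\|_{L^2}^2\le C/\log t$. The stated forms of these bounds follow
from Theorem~\ref{thm1} and the inequality
$\min\{\eps^2,1/\ell\}\le2\eps^2/(1+\eps^2\ell)$ for $\ell>0$.\qed

\subsection{Proof of Theorem \ref{thm4}}\label{sec_free}
By \eqref{energy}, $X(t)\le C\eps(1+t)^\kappa$ with
$\kappa=C\eps^2\le\gamma$. Under (b$_3$) we have $i\pa_t\alpha=\rho$. So
$\alpha(t)$ has a limit $\alpha^+\in L^2\cap L^\infty$, and
\[
 \|\alpha(t)-\alpha^+\|_{L^2}\le Ct^{-1/2+3\kappa},\qquad
 \|\alpha(t)-\alpha^+\|_{L^\infty}\le Ct^{-1/4+3\kappa}.
\]
Define $\varphi^+$ by
$\alpha_j^+(\xi)=\sqrt{m_j/i}\,\hat\varphi_j^+(m_j\xi)$. The first assertion
follows from the unitarity of $\cT$. The second follows from \eqref{asym} as
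soon as $3\kappa\le\delta$. The appendix removes this restriction.\qed

%---------------------------------------------------------------
\appendix
\section{Removal of $\delta$ from Theorem \ref{thm4}}
%---------------------------------------------------------------
Suppose (a) and (b$_3$), and let $\nu=0$ and $t\ge1$. We shall prove
\begin{equation}\label{bdd}
 \sup_{t\ge1}\|\alpha(t)\|_{H^1}<\infty
\end{equation}
by applying Lemma~\ref{lem_gauge} in the variables $\tau=1-1/t\in[0,1)$ and
$y=x/t$. We identify $\xi$ with $y$.

Write $\cN(z,\zeta)$ in terms of $z_k$ and $\zeta_k/(i\tm_k)$. In each
component, group the monomials which have the same three indices and the same
degree in $\zeta$. By (b$_3$), the coefficients in each group add up to zero.
The difference of two monomials of a group is divisible by a null form
$\tm_k\zeta_jz_k-\tm_jz_j\zeta_k$ (cf.\ \cite{KT}), and this form is unchanged
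when $\zeta$ is replaced by $\zeta-iyMz$. Hence there is a matrix $Q$ of
quadratic forms such that
\[
 \cN(z,\zeta)=Q(z,\zeta)(\zeta-iyMz)\qquad\text{for all }y\in\R.
\]
In particular $\cN(U,U')=t^{-1}Q(U,U')JU$. Since $\pa_\tau=t^2\pa_t$,
\eqref{decay} and \eqref{energy} give
\begin{equation}\label{dtau}
 \|\pa_\tau\alpha^{(l)}\|_{L^2}=t^2\|\pa_x^l\cN\|_{L^2}
 \le C\|JU\|_{H^l}\le Ct^\gamma\qquad(l=0,1).
\end{equation}
By \eqref{fact}, the functions $w=\cW\alpha^{(0)}$ and $w_1=\cW\alpha^{(1)}$
satisfy
\begin{equation}\label{weq}
 w_1=iyMw+t^{-1}w',\qquad i\pa_\tau w+Dw''=t\,\cN(w,w_1)=Q(w,w_1)w'.
\end{equation}

We replace the coefficient by a smoother one. Put
\[
 q=Q(\alpha^{(0)},\alpha^{(1)}),\qquad
 \tilde G(y)=\int_0^1q(y+t^{-1/2}\theta)\,d\theta,\qquad
 R=Q(w,w_1)-\tilde G.
\]
From $|\alpha^{(0)}|+|\alpha^{(1)}|\le C\eps\jb{y}^{-1}$, \eqref{prof_norm}
and \eqref{dtau} we get $\|q\|_{L^1\cap L^\infty}\le C\eps^2$ and
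$\|\jb{y}q'\|_{L^2}+\|\jb{y}\pa_\tau q\|_{L^2}\le Ct^\gamma$. Therefore
$\|\tilde G\|_{L^1\cap L^\infty}\le c_0$ for small $\eps$, and
\[
 \|\tilde G\|_{H^2}+\|\pa_\tau\tilde G\|_{L^1\cap L^2}\le Ct^{1/2+\gamma},
 \qquad \|\jb{y}(\tilde G-q)\|_{L^\infty}\le Ct^{-1/4+\gamma}.
\]
The identity $iMx/t=\pa_x-J/t$ and \eqref{fact} give
$\jb{y}(|w|+|w_1|)\le Ct^{1/2}(a+X/t)\le C$. Together with \eqref{prof_norm}
and \eqref{W}, these bounds yield
\[
 \|\jb{y}R\|_{L^\infty}\le Ct^{-1/4+\gamma},\qquad \|R'\|_{L^2}\le Ct^\gamma.
\]
We also have
$\|w'\|_{L^\infty}=t^{1/2}\|JU\|_{L^\infty}\le Ct^{1/2+\gamma}$.
Differentiating the first identity of \eqref{weq} gives
$\|\jb{y}^{-1}w''\|_{L^2}\le Ct^{1+\gamma}$. Thus
$\|Rw'\|_{H^1}\le Ct^{3/4+2\gamma}$.

Apply Lemma~\ref{lem_gauge} to $i\pa_\tau w+Dw''=\tilde Gw'+Rw'$ on compact
subintervals of $[0,1)$. Both $t^{1/2+\gamma}$ and $t^{3/4+2\gamma}$ are
integrable in $\tau$ over $[0,1)$. By Gronwall's lemma
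$\|w\|_{H^1}=\|\alpha^\sharp\|_{H^1}$ is bounded, which is \eqref{bdd}.

Now $\|JU\|_{L^2}$ is bounded, so \eqref{dtau} gives
$\|\alpha(t)-\alpha^+\|_{L^2}\le Ct^{-1}$. Interpolation with \eqref{bdd}
gives $\|\alpha(t)-\alpha^+\|_{L^\infty}\le Ct^{-1/2}$, and \eqref{W} gives
$\|w-\alpha^\sharp\|_{L^\infty}\le Ct^{-1/4}$. By \eqref{fact}, the errors in
Theorem~\ref{thm4} are $O(t^{-1})$ and $O(t^{-3/4})$.\qed

\end{document}
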